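\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\T}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\ov}{\overline}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Unramified cohomology of universal torsors]{Unramified cohomology of universal torsors over finite fields and over $\C((t))$}
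\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finite field or $\C((t))$. The universal torsor of every geometrically rational $k$-surface has universally trivial unramified cohomology in degree three, away from the characteristic. Thus the obstruction which disproves the stable rationality of universal torsors over $\Q$ does not exist over these fields. A cyclic splitting field is not enough for this: we give a counterexample over $\Q_5$ split by a cyclic quartic extension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth, projective, geometrically rational surface over a field $k$, and $\ell$ is a prime different from the characteristic of $k$. A bar denotes base change to a separable closure. We put $\Lambda=\Q_\ell/\Z_\ell(2)$.

Let $\T\to X$ be a universal torsor with a $k$-point. Colliot-Th\'el\`ene and Sansuc asked whether $\T$ is (stably) $k$-rational \cite[\S 2.8]{CTS}. By construction, the Picard module and the Brauer group of a smooth compactification of $\T$ give no obstruction. The first invariant which can do so is unramified cohomology in degree three. The following is known.

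\begin{theo}\label{known}
Consider the following conditions.

(i) The variety $\T$ is stably $k$-rational.

(ii) The variety $\T$ is retract $k$-rational.

(iii) For every field $F\supset k$, the map $H^3(F,\Lambda)\to H^3_{\nr}(F(\T)/F,\Lambda)$ is bijective.

\noindent Then (i) implies (ii), and (ii) implies (iii) \cite{Mer}. In characteristic zero:

(a) Condition (i) holds for del Pezzo surfaces of degree $4$ (Tschinkel and Zhang \cite{TZ}).

(b) Condition (iii) holds for the surfaces $y^2-az^2=p(x)$, and, if $\ell$ is odd, for del Pezzo surfaces of degree at least $2$ (Cao \cite{Cao}).

(c) Over every finitely generated extension of $\Q$, condition (iii) fails for some conic bundles (Scavia, Tschinkel and Zhang \cite{STZ}).
\end{theo}

Colliot-Th\'el\`ene \cite{CT} proved that over a quasi-finite field, such as a finite field or $\C((t))$, stably rational surfaces are rational. His paper ends with the question whether (i) holds over such fields. The examples in (c) do not apply there. Our main result is that over finite fields and over $\C((t))$ there are no examples of this kind, whatever the degree of the surface or its number of singular fibres.

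\begin{theo}\label{main}
Suppose that $k$ is a finite field, or that $k=\C((t))$ with $\C$ algebraically closed of characteristic zero. Let $\T$ be the universal torsor over a smooth, projective, geometrically rational $k$-surface. Then for every field $F\supset k$ and every prime $\ell\ne\operatorname{char}k$, the map
$$H^3(F,\Q_\ell/\Z_\ell(2))\longrightarrow H^3_{\nr}(F(\T)/F,\Q_\ell/\Z_\ell(2))$$
is bijective.
\end{theo}

Over these fields $X$ has a rational point (cf.\ \cite{CT}) and torsors under tori are trivial. So the universal torsor exists, is unique, and has a rational point.

The main theorem of \cite{CT} is valid over any field, provided that $X$ has a rational point and is split by a cyclic extension. Theorem \ref{main} has no such extension.

\begin{theo}\label{example}
Let $X\to\P^1$ be the conic bundle over $\Q_5$ with affine equation
$$y_0^2=2(z^2+5z-2)\,y_1^2+(z^2-2)(z^2-1)\,y_2^2 .$$
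It is split by a cyclic extension of degree $4$. Let $\T$ be the universal torsor which is trivial at a rational point above $z=\infty$. Then (iii) fails for $\T$ and $\ell=2$. In particular, $\T$ is not retract rational.
\end{theo}

\begin{cor}
Let $k$ be finite, let $S$ be the N\'eron--Severi torus of $X$, and let $\T^c=\T\times^SS^c$, with $S^c$ a smooth projective equivariant compactification of $S$. The cycle map
$$CH^2(\T^c)\otimes\Z_\ell\to H^4(\T^c,\Z_\ell(2))$$
is surjective.
\end{cor}

\begin{proof}
The variety $\ov\T{}^c$ is a Zariski locally trivial fibration in smooth projective toric varieties over a rational surface. Its cohomology is therefore algebraic, and the cokernel of the cycle map is finite. By \cite[Th\'eor\`eme 2.2]{CTK}, its torsion is a quotient of $H^3_{\nr}(k(\T)/k,\Lambda)$. This group is zero by Theorem \ref{main}.
\end{proof}

Theorem \ref{main} falls short of answering the question in \cite{CT}. We neither prove nor disprove (i) over these fields.

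That (iii) is governed by $H^1(k,\Sym^2\Pic\ov X)$ is due to Cao \cite{Cao}. This group is often nonzero, even for cyclic actions. In \S 2 we show that certain of its elements, which are Bocksteins of Pontryagin squares, are second Chern classes of vector bundles on $\T$, and hence give no obstruction. The bundles come from Azumaya algebras on $X$ whose existence is a period--index statement. (For a related use of Chern classes in the case of tori, see \cite{BM}.) It remains to see that these elements and their transfers generate the whole group. This is done in \S 3 for conic bundles and in \S 4 for del Pezzo surfaces. The proofs are completed in \S 5, by means of the following classification \cite{Isk}.

\begin{theo}\label{classif}
A $k$-minimal smooth, projective, geometrically rational surface is a del Pezzo surface or a conic bundle over a smooth conic.
\end{theo}

\section{Chern classes on universal torsors}

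Let $K/k$ be a finite Galois extension which splits $X$, with group $G$. Put $P=\Pic\ov X$, and let $S$ be the torus with character group $P$. The intersection form is unimodular, so it gives an exact sequence of $G$-lattices
\begin{equation}\label{Q}
0\to Q\to\Sym^2P\to\Z\to0 .
\end{equation}
We write $uv$ for products in $\Sym^2P$ and $(u.v)$ for intersection numbers.

Let $m$ be a power of $\ell$. When no coefficients are shown, cohomology is \'etale with coefficients $\mu_m^{\otimes2}$. For a morphism $Y\to Z$ of algebraic stacks, $H^i(\ov Z,\ov Y)$ denotes relative cohomology.

The torsor $\T$ defines a morphism $X\to BS$ with fibre $\T$. The cohomology of $B\ov S$ is the symmetric algebra on $P/m$, placed in degree $2$. Hence $H^i(B\ov S,\ov X)$ is zero for $i\le3$ and equals $Q/m$ for $i=4$. Consider the lowest nonzero row of the spectral sequence
$$H^p(B\ov S,H^q(\mathrm{pt},\ov\T))\Rightarrow H^{p+q}(B\ov S,\ov X).$$
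It gives
\begin{equation}\label{cohT}
H^1(\ov\T)=H^2(\ov\T)=0,\qquad Q/m=H^4(B\ov S,\ov X)\xrightarrow{\ \sim\ }H^4(\mathrm{pt},\ov\T)=H^3(\ov\T).
\end{equation}

The next statement is the form of Cao's result that we need. The field $k$ is arbitrary.

\begin{prop}\label{formula}
There is an exact sequence
$$CH^2(\T)\xrightarrow{\ \cl\ }H^1(G,Q)\{\ell\}\to H^0(\T,\cH^3(\Lambda))/H^3(k,\Lambda)\to0,$$
compatible with restriction and corestriction. For $m$ large, $H^1(G,Q)\{\ell\}$ injects into $H^1(k,Q/m)=H^1(k,H^3(\ov\T))$, and $\cl$ is induced, up to sign, by the \'etale cycle map.
\end{prop}

\begin{proof}
Put $\mathsf H(\T)=H^4_{\text{\'et}}(\T,\Z_{(\ell)}(2))$. As for any smooth variety, we have the exact sequence \cite[Prop.\ 2.9]{Kahn}
\begin{equation}\label{kahn}
0\to CH^2(\T)\otimes\Z_{(\ell)}\to\mathsf H(\T)\to H^0(\T,\cH^3(\Lambda))\to0 .
\end{equation}
A rational point of $\T$ splits off the constant part: $\mathsf H(\T)=H^3(k,\Lambda)\oplus\mathsf H_0(\T)$. Cycles map to $\mathsf H_0(\T)$. We must identify this group with $H^1(G,Q)\{\ell\}$.

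We first show that $\mathsf H_0(\T_K)=0$. The surface $X_K$ is obtained from $\P^2$ or a Hirzebruch surface by successive blow-ups of rational points. The map $\Z=CH^2(X_K)\to CH^2(\T_K)$ is onto and kills products of divisors. Thus $CH^2(\T_K)=0$.

By induction on the number of blow-ups, $X_K$ contains an open set $U\simeq\A^2$ whose complement is a union of $K$-rational curves $D_1,\dots,D_\rho$. These form a basis of $P$. Let $t_i$ be a function on $\T_K$ whose divisor is the inverse image of $D_i$. Then $\T_U\simeq\A^2\times\mathbf G_m^\rho$, with coordinates $t_i$ on the second factor. A class which is unramified on $\T_U$ can be written $\sum_Ia_I\cup\{t_i\}_{i\in I}$, with $a_I$ in the cohomology of $K$. The function field of the divisor $t_i=0$ is purely transcendental over the rational function field $K(t_j,\ j\ne i)$. So the residue along this divisor vanishes only if $a_I=0$ for all $I$ containing $i$. Hence $H^0(\T_K,\cH^3(\Lambda))=H^3(K,\Lambda)$, and $\mathsf H_0(\T_K)=0$ by \eqref{kahn}.

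It follows that $\mathsf H_0(\T)$ is killed by $|G|$. By \eqref{cohT} and the Hochschild--Serre spectral sequence,
$$H^3(\T,\Lambda)=H^3(k,\Lambda)\oplus(Q\otimes\Q_\ell/\Z_\ell)^G .$$
The Bockstein maps the second summand onto the torsion group $\mathsf H_0(\T)$, and kills its divisible part. We obtain a surjection $H^1(G,Q)\{\ell\}\to\mathsf H_0(\T)$.

Compose it with the reduction $\mathsf H_0(\T)\to H^4(\T,\mu_m^{\otimes2})$. The resulting classes are boundaries for the sequence $0\to\mu_m^{\otimes2}\to\Lambda\to\Lambda\to0$, which stays exact on applying $H^3(\ov\T,-)$. They are thus geometrically trivial, and the induced map $H^1(G,Q)\{\ell\}\to H^1(k,Q/m)$ is the natural one, up to sign. It is injective as soon as $m$ kills its source. This proves all the assertions.
\end{proof}

The arithmetic of the ground field enters through the next lemma. In the second case we use Lieblich's method of finding rational points on a twisted moduli space.

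\begin{lem}\label{azumaya}
Let $k$ be as in Theorem \ref{main}. Let $r>1$ be a power of $\ell$, and let $L\in P$ be $G$-invariant modulo $r$. There is a $PGL_r$-torsor on $X$ which over $\ov X$ comes from a vector bundle of rank $r$ and determinant $L$.
\end{lem}

\begin{proof}
Since $k$ has cohomological dimension $1$, we have $H^2(X,\mu_r)=(P/r)^G$. So $L$ defines a $\mu_r$-gerbe on $X$.

Suppose that $k$ is finite. On a smooth projective surface over a finite field, period and index agree for Brauer classes of order prime to the characteristic \cite[Thm.\ 4.3.1.1]{Lie}. So the gerbe carries a twisted sheaf $V$ of rank $r$. We may take it reflexive, hence locally free. By Poonen's Bertini theorem \cite{Poo}, there is a smooth curve $C\subset X$ whose class is congruent to $\det V$ modulo $r\Pic X$. As $\Br(C)=0$, the restriction of $V$ to $C$ has an invertible twisted quotient. Replace $V$ by the kernel of the map to this quotient, and tensor by a suitable line bundle. Then $\det V$ becomes trivial. The $PGL_r$-torsor of $V$, or of its dual, has class $L$ in $H^2(X,\mu_r)$, which is what we want.

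Suppose that $k=\C((t))$, and fix a polarization of $X$. Let $M$ be the moduli space of slope-stable bundles on $\ov X$ of rank $r$, determinant $L$ and fixed large $c_2$. It is a nonempty irreducible quasi-projective variety, whose birational type does not depend on the polarization \cite[\S\S 4.C, 5.2, 9.4]{HL}. Since $\ov X$ is rational, $M$ is unirational (\cite{Bal}; see also \cite{Wal}).

Write $gL=L+r\,b(g)$ for $g\in\Gal(\ov k/k)$. The maps $V\mapsto gV\otimes\mathcal O(-b(g))$ define a $k$-form of $M$. A smooth compactification of this form is rationally connected, so it has a point over $\C((t))$ \cite[Thm.\ 7.5]{CT2}. By the implicit function theorem its rational points are Zariski dense. We thus find a stable bundle $V$ whose $PGL_r$-torsor is isomorphic to all its conjugates. This torsor has no nontrivial automorphism, because $V$ is simple and $P$ is torsion free. Therefore it descends to $X$.
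\end{proof}

\begin{prop}\label{chern}
Let $k$ be as in Theorem \ref{main}.

(a) The image of $\cl$ contains the kernel of $H^1(G,Q)\{\ell\}\to H^1(G,\Sym^2P)$.

(b) Let $r>1$ be a power of $\ell$, and let $L\in P$ satisfy $gL=L+r\,b(g)$ with $b(g)\in P$. The image of $CH^2(\T)$ in $H^1(G,\Sym^2P)\{\ell\}$ contains the class of the cocycle
$$g\longmapsto(r-1)L\,b(g)+\tbinom r2b(g)^2=\tfrac{r-1}{2r}\big((gL)^2-L^2\big).$$
\end{prop}

\begin{proof}
Consider a factorization $X\to B\to BS$, and let $B_0$ be the fibre of $B\to BS$. Base change gives a morphism $\T\to B_0$. Assume that $H^3(\ov B_0)=0$. Suppose we are given $c\in H^4(B_0)$, a class $z\in H^4(\ov B)$ and a cocycle $q:G\to Q$ such that
$$z|_{\ov B_0}=\ov c,\qquad z|_{\ov X}=0,\qquad gz-z=q(g)|_{\ov B}.$$
We claim that $c|_\T$ is geometrically trivial, with class $\pm q$ in $H^1(k,Q/m)$.

Indeed, since $H^3(\ov X)=0$, we may regard $z$ as an element of $H^4(\ov B,\ov X)$, and the last identity holds in this group. Restrict it to $H^4(\ov B_0,\ov\T)$. We get a lift of $\ov c$ in the exact sequence
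$$0\to H^3(\ov\T)\to H^4(\ov B_0,\ov\T)\to H^4(\ov B_0),$$
whose coboundary is $q$, by \eqref{cohT}. Up to sign, this coboundary is the class of $c|_\T$ in the Hochschild--Serre spectral sequence. This proves the claim.

(a) Take $B=X\times BS$, so that $B_0=X$. Let $c$ be the class of a rational point. Choose $y\in\Sym^2P$ with image $1$ in \eqref{Q}, and put $z=\ov c-y$. Then $q(g)=y-gy$, whose class generates the kernel of $H^1(G,Q)\to H^1(G,\Sym^2P)$.

(b) The element $L$ defines a homomorphism $S[r]\to\mu_r$. Pushing out the Kummer sequence of $S$ gives an extension $S_L$ of $S$ by $\mu_r$. Put $H=(S_L\times SL_r)/\mu_r$, with $\mu_r$ embedded antidiagonally. This $k$-group is an extension of $S$ by $SL_r$, and a central extension of $S\times PGL_r$ by $\mu_r$. Over $\ov k$ it is the group of pairs $(s,h)\in\ov S\times GL_r$ with $\det h=L(s)$. Its tautological representation $V$ satisfies $\det V=L$ and $gV=V\otimes b(g)$.

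The torsor $\T$ and the torsor of Lemma \ref{azumaya} form a torsor under $S\times PGL_r$ which lifts to $H$ over $\ov X$. As $H^2(X,\mu_r)$ injects into $H^2(\ov X,\mu_r)$, it lifts to $H$ over $X$. We may thus take $B=BH$, $B_0=BSL_r$ and $c=c_2$. Then $c|_\T$ is the class of an element of $CH^2(\T)$.

Choose $y\in\Sym^2P$ whose image in \eqref{Q} is the degree of $c_2(V)$ on $\ov X$, and put $z=c_2(V)-y$. The formula for the Chern classes of a twist gives
$$q(g)=(r-1)L\,b(g)+\tbinom r2b(g)^2-(gy-y).$$
This cocycle takes its values in $Q$, and (b) follows.
\end{proof}

This leaves a question about lattices. For an automorphism $\tau$ of a module $M$, we write $M_\tau=M/(\tau-1)M$. If $M$ is a lattice and $\tau$ has finite order, then $H^1(\langle\tau\rangle,M)$ is the torsion subgroup of $M_\tau$, by evaluation of cocycles at $\tau$. Corestriction from a subgroup corresponds to the natural map between coinvariants.

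\begin{defi}
Let $P$ be a $\Z_\ell$-lattice with an automorphism $\sigma$ of finite order, and put $\Sigma=\Sym^2P$. Let $\tau$ be a power of $\sigma$, let $r>1$ be a power of $\ell$, and let $L,b\in P$ satisfy $\tau L=L+rb$. Put
$$p_r(L,\tau)=(r-1)Lb+\tbinom r2b^2 .$$
The image of this element in $\Sigma_\sigma$ is torsion. We call $P$ \emph{good} if these elements generate the torsion of $\Sigma_\sigma$. We call it \emph{very good} if $\ell=2$ and the elements with $r=2$ suffice.
\end{defi}

The class of $p_r(L,\tau)$ in $\Sigma_\tau$ depends only on $L$ modulo $r$.

\begin{lem}\label{formal}
(a) If $x\in P$ is fixed by $\tau$ and $b$ has order $r>1$ in $P_\tau$, then $xb$ is a linear combination of elements $p_r(L,\tau)$.

(b) A direct summand of a good (resp.\ very good) lattice is good (resp.\ very good).

(c) If $P$ is good and $\Pi$ is a permutation lattice, then $P\oplus\Pi$ is good. The same holds for very good lattices, provided that $2$ kills the torsion of every $P_\tau$.

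(d) If $P$ is good for $\sigma^d$, with $d$ prime to $\ell$, then it is good for $\sigma$.
\end{lem}

\begin{proof}
(a) Write $rb=\tau L-L$. Then $p_r(L+x,\tau)-p_r(L,\tau)=(r-1)xb$.

(b) Apply the projection onto the summand.

(c) We may assume that $\Pi$ has as a basis the orbit of an element $x$, with stabilizer $\langle\tau\rangle$. We have $\Sym^2(P\oplus\Pi)=\Sym^2P\oplus P\Pi\oplus\Sym^2\Pi$. The last term is a permutation lattice, so its coinvariants are torsion free. The map $b\mapsto xb$ identifies $P_\tau$ with $(P\Pi)_\sigma$. Now use (a).

(d) The map $\Sigma_{\sigma^d}\to\Sigma_\sigma$ is split surjective.
\end{proof}

\section{Conic bundles}

\begin{prop}\label{conic}
Let $Y\to\P^1$ be a conic bundle over an algebraically closed field. Let $\sigma$ be an isometry of $\Pic Y$, of order a power of $\ell$, which fixes the canonical class and the class $f$ of a fibre. Then $P=\Pic Y\otimes\Z_\ell$ is good. If $\ell=2$, it is very good.
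\end{prop}

\begin{proof}
The components of singular fibres are the classes orthogonal to $f$ with square $-1$ and anticanonical degree $1$. So $\sigma$ permutes them. For such a component $E$, put $E^*=f-E$. Let $P_0$ be the orthogonal of $f$; it is spanned by $f$ and the components. The lattice $D=P_0/\Z_\ell f$ has a basis indexed by the singular fibres, which $\sigma$ permutes up to sign.

Let $\tau$ be a power of $\sigma$. The torsion of $P_\tau$ comes from that of $(P_0)_\tau$. The latter injects into $D_\tau$, since $f$ has infinite order in $(P_0)_\tau$. Both torsion groups are therefore killed by $2$.

Suppose that no power of $\sigma$ sends $E$ to $E^*$. Then the orbit of $E$ consists of disjoint curves, and contracting them splits off a permutation summand of $P$. By Lemma \ref{formal}(c), we may assume that there is no such $E$. If $\ell$ is odd, no singular fibre remains and $\sigma=1$. So we assume that $\ell=2$ and that there is a singular fibre. For a singular fibre $x$, let $n(x)$ be the length of its orbit. It is a power of $2$, and $\sigma^{n(x)}$ exchanges the two components of $x$.

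Let $y\in\Sigma$ have torsion class in $\Sigma_\sigma$. Every invariant linear form vanishes on $y$.

\smallskip
\emph{Step 1: reduction to $y\in\Sym^2P_0$.} Choose $s\in P$ with $(s.f)=1$. Then $y=\alpha s^2+sb+y_0$, with $b\in P_0$ and $y_0\in\Sym^2P_0$. The coefficient $\alpha$ is an invariant linear form, so $\alpha=0$. It follows that $b$ has torsion class in $(P_0)_\sigma$.

Choose a component $E_x$ in each singular fibre $x$. Put $\Delta_x=E_x-E_x^*$, and write $b\equiv\sum b_xE_x$ modulo $f$. For an orbit $O$ of singular fibres, consider the invariant linear form
$$uv\longmapsto\sum_{x\in O}(u.\Delta_x)(v.\Delta_x).$$
The number $(s.\Delta_x)$ is odd, while $(u.\Delta_x)$ is even for $u\in P_0$. The value of the form on $y$ is thus $2\sum_{x\in O}b_x$ modulo $4$. Hence $\sum_{x\in O}b_x$ is even for all $O$, that is, $b$ vanishes in $D_\sigma=\bigoplus_O\Z/2$. So $b=(\sigma-1)b'$ with $b'\in P_0$. Subtracting $(\sigma-1)(sb')$ from $y$, we may assume that $y\in\Sym^2P_0$.

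\smallskip
\emph{Step 2: generators.} We now write $\equiv$ for congruence in $\Sym^2P_0$ modulo the image of $\sigma-1$ and the elements $p_2(L,\tau)$ with $L\in P_0$. Give every component weight $1$, so that $f$ has weight $2$. This defines an invariant linear form on $P_0$ and, by taking products, on $\Sym^2P_0$. Congruent elements have the same weight, and $y$ has weight $0$.

For two components $E,E'$, the class of $E-E'$ in $(P_0)_\sigma$ is torsion, since this group has rank one. By Lemma \ref{formal}(a), all the products $fE$ are congruent to a single element $c$, of weight $2$.

The group $(\Sym^2D)_\sigma$ is a direct sum of cyclic modules, one for each orbit of unordered pairs $\{x,x'\}$. Such a summand is torsion exactly when a power of $\sigma$ changes the sign of the corresponding monomial. This happens in two cases, in which we call the pair \emph{special}:
\begin{itemize}
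\item $n(x)\ne n(x')$;
\item $n(x)\ge2$ and $x'=\sigma^{n(x)/2}x$.
\end{itemize}
Since $\Sym^2D=\Sym^2P_0/fP_0$, the element $y$ is congruent to a combination of $c$ and of products $EE'$ attached to special pairs.

A power of $\sigma$ sends such a product to $E^*E'$ or to $EE'^*$. Hence $2EE'\equiv c$. It follows that the class of $EE'$ does not depend on the choice of components; we denote it by $[x,x']$. For $n(x)\ge2$ we put $\nu(x)=[x,\sigma^{n(x)/2}x]$, which depends only on the orbit of $x$.

It suffices to prove that all the classes $[x,x']$ are equal. Then $y$ is congruent to a multiple of this common class, or of $c$ if there is no special pair. As $y$ has weight $0$, this gives $y\equiv0$.

\smallskip
\emph{Step 3: relations.} Suppose that $\tau^hE'=E'^*$ with $h$ even. We have $E'\,\tau^{h-j}E'\equiv E'^*\,\tau^jE'$. Pairing $j$ with $h-j$ gives
\begin{equation}\label{pairing}
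\sum_{j=1}^{h-1}E'\,\tau^jE'\equiv\tfrac{h-2}2\,c+E'\,\tau^{h/2}E'.
\end{equation}
Below, $E$ and $E'$ are components of $x$ and $x'$, and $b=f-E-E'$. Note that $fb\equiv0$, and that $p_2(L,\tau)=b(L+b)$ whenever $\tau L=L+2b$.

Assume that $n(x)<n(x')$. Take $\tau=\sigma^{n(x)}$, $h=n(x')/n(x)$ and $L=E+\sum_{j=0}^{h-1}\tau^jE'$. Then $\tau L=L+2b$. Using \eqref{pairing} and $c\equiv2[x,x']$, we get
$$0\equiv b\sum_{j=1}^{h-1}\tau^jE'\equiv(h-1)c-(h-1)[x,x']-\tfrac{h-2}2\,c-\nu(x')\equiv[x,x']-\nu(x').$$

Assume that $2\le n(x)\le n(x')$, and that $x$ and $x'$ lie in different orbits. Take $\tau=\sigma^{n(x)/2}$, $h=2n(x')/n(x)$ and $L=E+\tau E+\sum_{j=0}^{h-1}\tau^jE'$. Again $\tau L=L+2b$, and
$$0\equiv b\Big(\tau E+\sum_{j=1}^{h-1}\tau^jE'\Big)\equiv hc-\nu(x)-\tfrac{h-2}2\,c-\nu(x')-R,$$
where $R=E'\,\tau E+\sum_{j=1}^{h-1}E\,\tau^jE'$. If $h=2$, then $E'\,\tau E\equiv E^*\,\tau E'$, so that $R\equiv c$. If $h>2$, each of the $h$ terms of $R$ is congruent to $\nu(x')$, by the previous relation. In both cases $R\equiv\frac h2c$. Thus
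$$0\equiv c-\nu(x)-\nu(x')\equiv\nu(x)-\nu(x').$$
All the classes $[x,x']$ are therefore equal.
\end{proof}

\section{Del Pezzo surfaces}

Let $X$ be a del Pezzo surface of degree $d$. Adding $d-1$ invariant exceptional classes to $\Pic\ov X$ gives the Picard lattice of a del Pezzo surface of degree $1$. This lattice is the direct sum of the line spanned by the canonical class $\omega$ and of the root lattice $E_8$. The Galois group acts through the Weyl group $W(E_8)$. In this section, norms in $E_8$ are taken positive.

\begin{prop}\label{dp}
If $\sigma\in W(E_8)$ has order a power of $\ell$, then $P=E_8\otimes\Z_\ell$ is good.
\end{prop}

We use the following remark several times. Let $\Phi$ be a product of distinct cyclotomic polynomials, and let $R=\Z_\ell[\sigma]/(\Phi)$. Then $(R\otimes R)_\sigma\simeq R$ is torsion free. For odd $\ell$, so is its direct summand $(\Sym^2R)_\sigma$.

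\begin{proof}[Proof for odd $\ell$]
Suppose that $\sigma$ has order $\ell$. By the Diederichsen--Reiner classification, $P$ is the sum of a permutation lattice and of copies of $\Z_\ell[\zeta_\ell]$. The remark and Lemma \ref{formal}(c) show that $P$ is good.

The only other case is that of order $9$. The subgroup $W(A_2)\times W(E_6)$ contains a Sylow $3$-subgroup of $W(E_8)$, so we may assume that it contains $\sigma$. The lattice $E_8$ is the fibre product of the dual lattices $A_2^*$ and $E_6^*$ over $\F_3$, and $E_6^*\otimes\Z_3\simeq\Z_3[\zeta_9]$.

If $\sigma$ is trivial on $A_2$, then $P\simeq\Z_3\oplus\Z_3[\sigma]/((\sigma-1)\Phi_9(\sigma))$, and we conclude as before.

Otherwise, put $\pi=\sigma-1$ and $\mathfrak m=(3,\pi)$. Then
$$P=\{(u,v)\in\Z_3[\zeta_3]\times\Z_3[\zeta_9]\ :\ u\text{ and }v\text{ have the same image in }\F_3\}.$$
The elements $e=(1,1)$ and $e'=(0,\pi)$ give a basis of $P/\mathfrak mP$. The submodule generated by $e$ has index $9$ in the product, hence index $3$ in $P$. Let $\eta:P\to\F_3$ be the quotient map, with $\eta(e')=1$. We have an exact sequence
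$$P\xrightarrow{\ v\mapsto e\otimes v\ }(P\otimes P)_\sigma\xrightarrow{\ \varphi\ }P/\mathfrak mP\to0,\qquad\varphi(u\otimes v)=\eta(u)v .$$
The lattice $P$ is a ring, stable under complex conjugation, and $u\otimes v\mapsto\bar uv$ is a retraction of the first map. So $\varphi$ identifies the torsion of $(P\otimes P)_\sigma$ with $P/\mathfrak mP$.

If $\sigma L=L+3b$, then $\frac13(\sigma L\otimes\sigma L-L\otimes L)$ has torsion class. It maps to $p_3(L,\sigma)$ in $\Sigma$, and its image under $\varphi$ is $\eta(b)L+\eta(L)b$.

Put $L_1=3e/\pi$ and $L_2=3e'/\pi=(0,3)$. The element $3$ has valuation $2$ in $\Z_3[\zeta_3]$ and $6$ in $\Z_3[\zeta_9]$. Hence $L_1\equiv\pm e'$ and $L_2\equiv0$ modulo $\mathfrak mP$. For $L=L_1$ the image under $\varphi$ is $\pm e$. For $L=L_1+L_2$ it is $\pm(e+2e')$. These two classes therefore generate the torsion of $(P\otimes P)_\sigma$, and their images generate the torsion of the direct summand $\Sigma_\sigma$.
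\end{proof}

\begin{proof}[Proof for $\ell=2$]
Suppose that $\sigma$ fixes a vector $v$ of norm $4$. The Weyl group is transitive on such vectors, so $v-2\omega$ is the class of a fibre of a conic bundle. By Proposition \ref{conic} and Lemma \ref{formal}(b), $P$ is very good.

The same conclusion holds if $-\sigma$ fixes a vector of norm $4$. Indeed, $\tau$ and $-\tau$ act in the same way on $\Sigma$ and on $P/2$. So they give the same elements $p_2(L,\tau)=\frac14((\tau L)^2-L^2)$.

The subgroup $W(D_8)$ has odd index $135$. We may thus assume that $\sigma$ is a signed permutation of an orthonormal basis $(e_i)_{i\in\Z/8}$, with an even number of negative cycles. The lengths of the cycles are powers of $2$. The preceding argument applies if there is a cycle of length $1$, or a positive cycle of length $4$, or two positive cycles of length $2$. Marking negative cycles with a bar, we are left with the types
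$$(\bar2,\bar2,\bar2,\bar2),\qquad(\bar4,\bar4),\qquad(8),\qquad(2,\bar2,\bar4).$$

\smallskip
\emph{Types $(\bar2,\bar2,\bar2,\bar2)$ and $(\bar4,\bar4)$.} Here $P$ is free over $R=\Z_2[\sigma]/(\sigma^n+1)$, with $n=2$ or $4$. By the remark, it is enough to treat $R$. Let $e$ be a generator of $R$. The monomials $\sigma^ie\,\sigma^je$ are permuted up to sign, and the torsion of $(\Sym^2R)_\sigma$ is generated by $e\,\sigma^{n/2}e$. For $L=\sum_{j=0}^{n-1}\sigma^je$ we have $\sigma L=L-2e$, and
$$p_2(L,\sigma)=-\sum_{j=1}^{n-1}e\,\sigma^je .$$
In the coinvariants, the terms $j$ and $n-j$ cancel for $j\ne n/2$. This leaves the generator.

\smallskip
\emph{Type $(8)$.} After changing signs of basis vectors, we have $\sigma e_i=e_{i+1}$. Put $\gamma=\frac12\sum e_i$. Then $E_8$ is either $D_8+\Z(\gamma-e_0)$ or $D_8+\Z\gamma$.

In the first case, the $\Z_2[\sigma]$-module generated by $\gamma-e_0$ contains all the $e_{i+1}-e_i$, hence also $6e_0$. It is therefore equal to $P$. So $P$ is the regular representation, which is good.

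Consider the second case. The element $\sigma^2$ has a positive cycle of length $4$, so $P$ is good for $\sigma^2$. Let $\Sigma'$ be the quotient of $\Sigma_{\sigma^2}$ by its torsion. It remains to generate the torsion of $\Sigma'_\sigma$. This is the group of anti-invariant elements of $\Sigma'$, modulo $(1-\sigma)\Sigma'$.

The space $\Sigma'\otimes\Q$ has a basis formed by the images $U_d$ of $e_0e_d$ and $V_d$ of $e_1e_{d+1}$, for $0\le d\le4$. The element $\sigma$ exchanges $U_d$ and $V_d$. Put $\delta_d=U_d-V_d$ and $b_i=e_{i+1}-e_i$.

The lattice $P$ is spanned by $\gamma$, the $2e_i$ and the $b_i$. Thus $\Sigma'$ is spanned by the anti-invariant element $w=\gamma b_0$, by some vectors all of whose coordinates are even, and by the following vectors and their images under $\sigma$:
\begin{align*}
b_0b_0&=U_0+V_0-2U_1,& b_0b_3&=U_3+V_3-V_2-U_4,\\
b_0b_1&=U_1+V_1-V_0-U_2,& b_0b_4&=U_4+V_4-2V_3,\\
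b_0b_2&=U_2+V_2-V_1-U_3,& 2e_0\gamma&=U_0+U_1+V_1+2U_2+U_3+V_3+U_4 .
\end{align*}
(The vector $\gamma^2$ equals $(1+\sigma)(2e_0\gamma)$.) On each generator other than $w$, the sum of the coefficients of $U_1,U_2,V_2,V_3$ is even. So every anti-invariant element is the sum of a multiple of $w$ and of a vector $\sum m_d\delta_d$, with $m_d\in\Z_2$ and $m_1\equiv m_3\pmod2$.

Applying $1-\sigma$ to $b_0b_0,\dots,b_0b_3$ gives
$$-2\delta_1,\qquad\delta_0-\delta_2,\qquad\delta_1-\delta_3,\qquad\delta_2-\delta_4 .$$
Hence $w$ and $\delta_0$ generate the torsion of $\Sigma'_\sigma$. Lemma \ref{formal}(a) applies to $w$, since $\gamma$ is invariant and $b_0$ has torsion class in $P_\sigma$. Finally, $\delta_0$ is the image of $-p_2(2e_0,\sigma)$. So $P$ is good.

\smallskip
\emph{Type $(2,\bar2,\bar4)$.} This element fixes a root and has characteristic polynomial $t^8-1$. The same is true of the element just treated, which fixes the root $\gamma$. Both are therefore conjugate to elements of $W(E_7)$ with characteristic polynomial $(t^8-1)/(t-1)$. There is only one such conjugacy class in $W(E_7)$, the class $A_7$ of Carter's tables \cite{Car}. This case is thus the same as the previous one.
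\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ is cyclic; let $\sigma$ be a generator. We claim that $\Pic\ov X\otimes\Z_\ell$ is good. The lattice $\Pic\ov X$ is the direct sum of a permutation lattice and of the Picard lattice of a $k$-minimal model. By Theorem \ref{classif} and Lemma \ref{formal}(c), we may assume that $X$ is a conic bundle or a del Pezzo surface. By Lemma \ref{formal}(d), we may assume that the order of $\sigma$ is a power of $\ell$. Proposition \ref{conic} settles the first case. Proposition \ref{dp} and Lemma \ref{formal}(b), (c) settle the second.

Every finite extension of $k$ satisfies the hypothesis of the theorem. Apply Proposition \ref{chern}(b) over the fixed field of a power $\tau$ of $\sigma$, and push the resulting cycle forward to $\T$. This shows that the image of $CH^2(\T)$ in $H^1(G,\Sym^2P)\{\ell\}$ contains all the elements $p_r(L,\tau)$. By the claim, this image is the whole group. By Proposition \ref{chern}(a), the map
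$$\cl:CH^2(\T)\to H^1(G,Q)\{\ell\}$$
is surjective. The same holds over every finite extension of $k$.

Let now $F$ be any field containing $k$, and put $k'=K\cap F$. Then $\Gal(KF/F)=\Gal(K/k')$. The surjectivity of $\cl$ over $k'$ therefore implies its surjectivity over $F$. Proposition \ref{formula} gives
$$H^0(\T_F,\cH^3(\Lambda))=H^3(F,\Lambda).$$
The group $H^3_{\nr}(F(\T)/F,\Lambda)$ lies between these two groups.
\end{proof}

The next argument adapts the construction and the residue computation of \cite[\S 2]{STZ}. A character of order $4$ replaces their quadratic character.

\begin{proof}[Proof of Theorem \ref{example}]
Put $k=\Q_5$, $\lambda=\sqrt2$, $E=k(\lambda)$ and $K=E(\sqrt{5\lambda})$. The extension $E/k$ is unramified. The norm of $5\lambda$ is $-50\in2k^{*2}$, so $K/k$ is cyclic of degree $4$. Let $\chi$ be a character of order $4$ which defines it. Then $2\chi$ defines $E$. Moreover $\chi=\chi_0+(5)$, where $\chi_0$ is unramified and $(5)$ is the character of $k(\sqrt5)$.

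Let $\mu\in E$ be the root of $z^2+5z-2$ congruent to $\lambda$. The singular fibres at $z=\pm1$ are split by $E$. Those at $\lambda$ and $\mu$ are split by the square roots of $10\lambda$ and of $-5\mu(1-5\mu)$, that is, by $K$. The fibre at infinity is smooth and has a rational point. Hence $X$ is relatively minimal and split by $K$.

By \cite[\S 2.6]{CTS}, in the form given in \cite[Lemma 2.1]{STZ}, the torsor $\T$ is birational to $W\times\A^2$. Here $W$ is the smooth variety defined by
$$u-v=N_{E/k}(Z_1),\quad u+v=N_{E/k}(Z_2),\quad u-\lambda v=N_{K/E}(Z_3),\quad u-\mu v=N_{K/E}(Z_4),$$
all the norms being invertible. Put $l_1=u-v$, $l_2=u+v$, and
$$\xi=\chi\cup\{l_1,l_2\}\in H^3(W,\Q_2/\Z_2(2)).$$

\emph{The class $\xi$ vanishes over $E(W)$.} The units $\alpha=(1+\lambda)/2$ and $\beta=(1-\lambda)/2$ have norm $-1/4$, so they are squares in $E$. We have $\alpha l_1+\beta l_2=u-\lambda v$. The Steinberg relation gives the equality of quaternion classes $(l_1,l_2)=(u-\lambda v,-l_1l_2)$. Thus $\xi_E=(5\lambda,u-\lambda v,-l_1l_2)$, which is zero by the third equation.

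\emph{The class $\xi$ is unramified.} Consider a discrete valuation of $k(W)$, trivial on $k$, with uniformizer $\varpi$. If $2$ is a square in the residue field, then $\xi$ vanishes in the completion. Otherwise $l_i=\varpi^{2n_i}w_i$, where the $w_i$ are units whose reductions are norms for the extension defined by $\sqrt2$. Up to sign, the residue of $\xi$ is then
$$\chi\cup(\bar w_1^{2n_2}\bar w_2^{-2n_1})=(2,\bar w_1^{n_2}\bar w_2^{-n_1})=0 .$$

\emph{The class $\xi$ is not constant.} Put $h_1=\zeta^2+2\zeta+2$ and $h_2=\zeta^2-2\zeta+2$. Let $\kappa$ be the function field of the product of the conics $(2,h_1)$ and $(2,h_2)$ over $\F_5(\zeta)$. Let $F$ be a complete discretely valued extension of $\Q_5$ with uniformizer $5$ and residue field $\kappa$.

Lift $\zeta$ to $F$, and put $u=\zeta^2+2$, $v=-2\zeta$. Then $l_i=h_i$ and $u-\lambda v=(\zeta+\lambda)^2$, and $u-\mu v$ is congruent to this square modulo $5$. By Hensel's lemma, $(u,v)$ lifts to a point of $W(F)$. The value of $\xi$ at this point has residue $(h_1,h_2)\in\Br\kappa$.

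By Witt's theorem on function fields of conics, the kernel of $\Br\F_5(\zeta)\to\Br\kappa$ is generated by $(2,h_1)$ and $(2,h_2)$. Each of these classes has equal residues at the two roots $\zeta=1$ and $\zeta=2$ of $h_1$. The residues of $(h_1,h_2)$ at these points are $h_2(1)=1$ and $h_2(2)=2$, which differ in $\F_5^*/\F_5^{*2}$. So $(h_1,h_2)\ne0$ in $\Br\kappa$.

Thus $\xi$ is nonzero at a point of the smooth variety $W$, and hence at its generic point. Since $H^3(\Q_5,\Q_2/\Z_2(2))=0$, it is not constant.
\end{proof}

\begin{rema}
The proof of Theorem \ref{main} works over any quasi-finite field such that $X$ has a rational point and Lemma \ref{azumaya} holds over all finite extensions. We do not know whether that lemma holds over every quasi-finite field. Over a finite field of characteristic $p$, we have not treated $p$-primary coefficients.

The stable rationality of $\T$ over finite fields and over $\C((t))$ remains open, and so does the existence of a decomposition of the diagonal. Away from the characteristic, a cohomological counterexample would require an unramified class of degree at least $4$.
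\end{rema}

\end{document}
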